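\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Uniform Distribution on a Torus with Point Scatterers]
{A Short Proof of Uniform Distribution on a Torus with Point Scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yesha proved that on a flat two-dimensional torus with two point scatterers
whose difference is Diophantine, superpositions of the two Green's functions
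equidistribute in configuration space along a density one sequence of
energies $\lambda$, with error $O(\lambda^{-1/8+\epsilon})$. We give a short
proof, consisting of one change of variables and one application of Poisson
summation. It needs no Diophantine condition, applies to any finite number of
points, and gives the error $O(\lambda^{-1/6+\epsilon})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Toral Point Scatterers}

When the geodesic flow of a compact manifold is ergodic, almost all Laplace
eigenfunctions equidistribute at high energy \cite{Shnirelman,CdV2,Zelditch}.
Point scatterers, brought into Quantum Chaos by \v{S}eba \cite{Seba}, allow
one to ask how much of this survives when the classical motion is integrable
and only the quantum system is perturbed. On a flat torus, a delta potential
leaves intact the Laplace eigenfunctions which vanish at its location, and
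creates new eigenfunctions, which are Green's functions.

For one scatterer on a two-dimensional torus, Rudnick and Uebersch\"ar
\cite{RU} showed that almost all new eigenfunctions equidistribute in
configuration space. Later work treated dimension three \cite{Yesha3D},
phase space \cite{KU} and small scales \cite{YeshaSmall}.

\subsection{Several Point Scatterers}

With several scatterers, a new eigenfunction is a superposition of Green's
functions, and one must control the cancellation between them. Uebersch\"ar
\cite{U1} did so with positive probability for randomly placed scatterers.
Yesha \cite{Yesha} obtained a deterministic theorem for two points $x_1,x_2$
such that $(x_2-x_1)/\pi$ is Diophantine. More recently, Verdasco
\cite{Verdasco} used the spectral function at the scatterers to prove that
semiclassical measures are invariant under the geodesic flow, in a setting
which includes any finite set of points on a flat torus.

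The purpose of this note is to give a simpler proof of Yesha's theorem. We
work on $\T^2=\R^2/2\pi\Z^2$, whose Laplace eigenvalues form the set $\cN$
of sums of two squares. As in \cite{Yesha}, the energies are only subject to
the following condition.

\begin{defn}
Two increasing sequences tending to infinity \emph{weakly interlace} if they
are disjoint and, for some constant $C$, at most $C$ terms of either sequence
lie between consecutive terms of the other.
\end{defn}

A subset $\Lambda_\infty$ of such a sequence $\Lambda_0$ has \emph{density
one} if $\#\{\lambda\in\Lambda_\infty:\lambda\le X\}\sim
\#\{\lambda\in\Lambda_0:\lambda\le X\}$ as $X\to\infty$.

\subsection{Statement of the Main Result}

Fix distinct points $x_1,\dots,x_N\in\T^2$. For real $\lambda\notin\cN$ and
$0\ne d=(d_1,\dots,d_N)\in\mathbb{C}^N$, put
\[
G_\lambda=\sum_{j=1}^N d_j\,(\Delta+\lambda)^{-1}\delta_{x_j},
\qquad g_\lambda(x;d)=\frac{G_\lambda(x)}{\|G_\lambda\|_2}.
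\]

\begin{thm}\label{thm:main}
Let $\epsilon>0$, and let $\Lambda_0$ weakly interlace with the Laplace
eigenvalues. Then $\Lambda_0$ has a subset $\Lambda_\infty$ of density one
such that, for every $a\in C^\infty(\T^2)$,
\begin{equation}\label{eq:main}
\int_{\T^2}a(x)\,|g_\lambda(x;d)|^2\dd x
=\frac1{4\pi^2}\int_{\T^2}a(x)\dd x+O\big(\lambda^{-1/6+\epsilon}\big)
\end{equation}
as $\lambda\to\infty$ along $\Lambda_\infty$, uniformly in $d\neq0$. The
implied constant depends only on $a$, $\epsilon$ and $x_1,\dots,x_N$.
\end{thm}

Two points with Diophantine difference are distinct, so the case $N=2$
contains \cite[Theorem 1.3]{Yesha}, where the error is
$O(\lambda^{-1/8+\epsilon})$. The argument also yields
\cite[Theorem 1.5]{Yesha} on non-square tori, with $1/6$ in place of the
exponent $23/832$ given there.

\begin{thm}\label{thm:rect}
Let $\rho>0$ and $\cL_0=\Z(1/\rho,0)\oplus\Z(0,\rho)$. Theorem
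\ref{thm:main} holds on the torus $\R^2/2\pi\cL_0$, with the implied constant
depending also on $\rho$.
\end{thm}

The proof in \cite{Yesha} truncates the Fourier series of $G_\lambda$ to an
annulus $||\xi|^2-\lambda|\le L$, with $L<\lambda^{1/4}$, at a cost of about
$(L\|G_\lambda\|_2^2)^{-1/2}$ when $|d|=1$. This calls for a strong lower
bound on the norm. That bound is obtained by discarding the energies in long
gaps of $\cN$ and those singled out by a Diophantine counting argument.
Further energies are then discarded for each Fourier mode of $a$.

We instead bound the matrix elements of $g_\lambda$ term by term and average
over the energy. This saves almost $\lambda^{1/2}$ outside a single
exceptional set (Lemma \ref{lem:mean}). The weak bound
$\|G_\lambda\|_2^2\gg\lambda^{-1/3}$ is then sufficient, and it holds for
all large $\lambda$ and any distinct points (Lemma \ref{lem:norm}). The gap
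estimate, the Diophantine count and the truncated Green's functions are
therefore no longer needed.

Both lemmas have precedents. Lemma \ref{lem:mean} is a weighted form of the
count of lattice points in a strip in \cite{RU}, and Lester and Rudnick
\cite{LR} bound averaged matrix elements of unperturbed toral eigenfunctions
by a related count. The smoothing in Lemma \ref{lem:norm} is the classical
one which gives the exponent $1/3$ in the circle problem
\cite[Chapter 8]{SS}, and its use here is close in spirit to that of the
spectral function in \cite{Verdasco}. For $L^2$ potentials, Uebersch\"ar
\cite{U2} deduced equidistribution, by truncation, from a bound on Fourier
coefficients similar to \eqref{eq:coeff} below.

\section{Point Scatterers on the Torus}

The Laplacian with scatterers at $x_1,\dots,x_N$ is realized as a
self-adjoint extension of $-\Delta$ on
$C_c^\infty(\T^2\setminus\{x_1,\dots,x_N\})$. Its eigenfunctions with
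eigenvalue $\lambda\notin\cN$ have the form $G_\lambda$ for some $d$, see
\cite[Section 2]{U1}. Theorem \ref{thm:main} thus applies to the new
eigenfunctions whenever the new eigenvalues weakly interlace with $\cN$. This
interlacing is verified in \cite{Yesha} for two points with Diophantine
difference. We do not study it for other configurations, and the theory of
extensions plays no part in the proof.

From now on we normalize $\sum_j|d_j|^2=1$. In $L^2(\T^2)$ we have
\begin{equation}\label{eq:expansion}
G_\lambda(x)=-\frac1{4\pi^2}\sum_{\xi\in\Z^2}
\frac{c(\xi)}{|\xi|^2-\lambda}\,e^{i\langle\xi,x\rangle},
\qquad c(\xi)=\sum_{j=1}^N d_je^{-i\langle\xi,x_j\rangle}.
\end{equation}
Thus $|c(\xi)|\le\sqrt N$, and
\begin{equation}\label{eq:parseval}
\|G_\lambda\|_2^2=\frac1{4\pi^2}\sum_{\xi\in\Z^2}
\frac{|c(\xi)|^2}{(|\xi|^2-\lambda)^2}.
\end{equation}

Besides Poisson summation, we use two textbook estimates. The first is the
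divisor bound: an integer $n\ge1$ has $O_\eta(n^\eta)$ divisors, and
$O_\eta(n^\eta)$ representations as a sum of two squares, for every $\eta>0$.
The second is
\begin{equation}\label{eq:bessel}
J_0(t)=\frac1{2\pi}\int_0^{2\pi}e^{-it\cos\theta}\dd\theta\ll t^{-1/2}
\qquad(t>0).
\end{equation}
We may assume that $\epsilon<1/6$. Implied constants may depend on $\epsilon$
and on the points $x_j$, but never on $\lambda$ or $d$.

\section{Uniform Distribution in Configuration Space}\label{sec:proof}

\subsection{Density One Subsequence}

Let $w(t)=1/(1+|t|)$. For an integer $n\ge1$ and $0\ne\zeta\in\Z^2$, set
\[
S_\zeta(n)=\sum_{\substack{\xi\in\Z^2\\ |\xi|^2,\,|\xi+\zeta|^2\le2n}}
w\big(|\xi|^2-n\big)\,w\big(|\xi+\zeta|^2-n\big).
\]

\begin{lem}\label{lem:mean}
For $X\ge2$ we have $\sum_{n\le X}S_\zeta(n)\ll X^{1/2}\log^2X$, uniformly in
$\zeta\ne0$.
\end{lem}

\begin{proof}
By symmetry, suppose that $\zeta_1\neq0$. To each pair $(n,\xi)$ in the
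double sum attach the integers $\xi_2$, $k=|\xi|^2-n$ and
$l=|\xi+\zeta|^2-n$. These determine the pair: we recover $\xi_1$ from
$l-k=2\xi_1\zeta_1+2\xi_2\zeta_2+|\zeta|^2$, and then $n$ from $k$. Hence
\[
\sum_{n\le X}S_\zeta(n)\le\sum_{|\xi_2|\le\sqrt{2X}}\
\sum_{|k|,|l|\le X}w(k)w(l)\ll X^{1/2}\log^2X.\qedhere
\]
\end{proof}

Define
\[
S(n)=\sum_{\zeta\ne0}\frac{S_\zeta(n)}{|\zeta|^3},\qquad
\cE=\big\{n\ge1:\ S(n)>n^{-1/2+\epsilon}\big\},
\]
and let $\Lambda_\infty=\{\lambda\in\Lambda_0:\lfloor\lambda\rfloor\notin\cE\}$.
Since $\sum_{\zeta\ne0}|\zeta|^{-3}$ converges, Lemma \ref{lem:mean} gives
\begin{equation}\label{eq:E}
\#\{n\in\cE:n\le X\}\le X^{1/2-\epsilon}\sum_{n\le X}S(n)
\ll X^{1-\epsilon}\log^2X.
\end{equation}
By weak interlacing, each interval $[n,n+1)$ contains $O(1)$ elements of
$\Lambda_0$, so we have removed $O(X^{1-\epsilon}\log^2X)$ elements up to
$X$. The divisor bound shows that $\cN$ has $\gg X^{1-\epsilon/2}$ elements
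up to $X$, and by weak interlacing so does $\Lambda_0$, for large $X$. Thus
$\Lambda_\infty$ has density one.

\subsection{Lower Bound for the Norm}

\begin{lem}\label{lem:norm}
For all sufficiently large $\lambda\notin\cN$ we have
$\|G_\lambda\|_2^2\gg\lambda^{-1/3}$, uniformly in $d$.
\end{lem}

\begin{proof}
Let $R=\sqrt\lambda$ and $1\le T\le R$. Fix a smooth function $\psi\ge0$ on
$\R^2$, supported in the unit disc and of integral one, and spread it around
the circle of radius $R$:
\[
F(\xi)=\frac{T^2}{2\pi}\int_0^{2\pi}
\psi\big(T(\xi-R(\cos\theta,\sin\theta))\big)\dd\theta.
\]
The integrand is supported on an arc of angle $O(1/(RT))$, so $0\le F\ll T/R$.
Also, $F(\xi)\ne0$ forces $||\xi|-R|\le1/T$, and hence
$||\xi|^2-\lambda|\le3R/T$. Therefore $F(\xi)(|\xi|^2-\lambda)^2\ll R/T$, and
by \eqref{eq:parseval}
\begin{equation}\label{eq:upper}
\sum_{\xi\in\Z^2}F(\xi)|c(\xi)|^2\ll\frac RT\,\|G_\lambda\|_2^2.
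\end{equation}

The Fourier transform
$\widehat F(z)=\int F(\xi)e^{-i\langle\xi,z\rangle}\dd\xi$ equals
$J_0(R|z|)\widehat\psi(z/T)$. Expanding the square and applying Poisson
summation, we get
\[
\sum_{\xi\in\Z^2}F(\xi)|c(\xi)|^2=\sum_{j,k=1}^Nd_j\overline{d_k}
\sum_{z\in x_j-x_k+2\pi\Z^2}J_0(R|z|)\,\widehat\psi(z/T).
\]
As the points are distinct, $z=0$ occurs exactly when $j=k$, and these terms
add up to $\sum_j|d_j|^2=1$. The other $z$ lie in finitely many fixed
translates of $2\pi\Z^2$. By \eqref{eq:bessel} and the bound
$\widehat\psi(z)\ll\min(1,|z|^{-2})$, they contribute
\[
\ll R^{-1/2}\bigg(\sum_{0<|z|\le T}|z|^{-1/2}
+T^2\sum_{|z|>T}|z|^{-5/2}\bigg)\ll R^{-1/2}T^{3/2}.
\]
Take $T=\tau R^{1/3}$, where the constant $0<\tau\le1$ is so small that this
contribution is at most $1/2$ in absolute value. Then $T\ge1$ for large
$\lambda$, and the left-hand side of \eqref{eq:upper} is at least $1/2$.
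Hence $\|G_\lambda\|_2^2\gg T/R\gg\lambda^{-1/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\lambda\in\Lambda_\infty$ be large, and let $n=\lfloor\lambda\rfloor$.
Write $g_\lambda=\frac1{2\pi}\sum_\xi b(\xi)e^{i\langle\xi,x\rangle}$, so that
$\sum_\xi|b(\xi)|^2=1$. By \eqref{eq:expansion} and Lemma \ref{lem:norm},
$b(\xi)(|\xi|^2-\lambda)\ll\lambda^{1/6}$. Since also $|b(\xi)|\le1$ and
$|\lambda-n|<1$, it follows that
\begin{equation}\label{eq:coeff}
|b(\xi)|\ll\lambda^{1/6}\,w\big(|\xi|^2-n\big).
\end{equation}
Expanding $a=\sum_\zeta\hat a(\zeta)e^{i\langle\zeta,x\rangle}$, we have
\begin{equation}\label{eq:error}
\int_{\T^2}a\,|g_\lambda|^2\dd x-\frac1{4\pi^2}\int_{\T^2}a\dd x
=\sum_{\zeta\ne0}\hat a(\zeta)\sum_{\xi}b(\xi)\overline{b(\xi+\zeta)}.
\end{equation}
By \eqref{eq:coeff}, the terms of the inner sum with
$|\xi|^2,|\xi+\zeta|^2\le2n$ contribute $O(\lambda^{1/3}S_\zeta(n))$. By
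Cauchy--Schwarz and \eqref{eq:coeff}, the remaining terms contribute at most
\[
2\bigg(\sum_{|\xi|^2>2n}|b(\xi)|^2\bigg)^{1/2}
\ll\lambda^{1/6}\bigg(\sum_{|\xi|^2>2n}|\xi|^{-4}\bigg)^{1/2}
\ll\lambda^{-1/3}.
\]
Finally, $\hat a(\zeta)\ll_a|\zeta|^{-3}$ and $n\notin\cE$, so
\eqref{eq:error} is
\[
\ll_a\lambda^{1/3}S(n)+\lambda^{-1/3}\ll\lambda^{-1/6+\epsilon}.
\]
This proves Theorem \ref{thm:main}. \qed

\begin{rem}
Without Lemma \ref{lem:norm}, the bound \eqref{eq:coeff} holds with
$1+\|G_\lambda\|_2^{-1}$ in place of $\lambda^{1/6}$, and the same lines bound
\eqref{eq:error} by $O_a((1+\|G_\lambda\|_2^{-2})\lambda^{-1/2+\epsilon})$.
For two points with Diophantine difference, \cite[Lemma 3.3]{Yesha} states
that $\|G_\lambda\|_2^2\gg\lambda^{-4\epsilon}$ along a density one subset of
$\Lambda_0$. In that case the exponent $1/6$ in Theorem \ref{thm:main} can
therefore be raised to $1/2$.
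\end{rem}

\appendix

\section{Non-Square Tori}

We prove Theorem \ref{thm:rect}. The frequencies $\xi,\zeta$ now range over
the dual lattice $\cL=\Z(\rho,0)\oplus\Z(0,1/\rho)$, which has covolume one.
Lemma \ref{lem:norm} is unchanged, with $z\in x_j-x_k+2\pi\cL_0$. In Lemma
\ref{lem:mean}, take $k=\lfloor|\xi|^2\rfloor-n$ and
$l=\lfloor|\xi+\zeta|^2\rfloor-n$, which changes each weight by a factor of at
most $2$. The triple $(\xi_2,k,l)$ determines $2\xi_1\zeta_1$ up to an error
less than $1$, and $|\zeta_1|\gg1$, so each triple comes from $O(1)$ pairs
$(n,\xi)$. Thus \eqref{eq:E} still holds, and so does \eqref{eq:main} for
$\lfloor\lambda\rfloor\notin\cE$.

Only the density of $\Lambda_\infty$ needs a new argument, because a unit
interval may now contain many eigenvalues. Let
$m(n)=\#\{\xi\in\cL:\lfloor|\xi|^2\rfloor=n\}$.

\begin{lem}\label{lem:pairs}
For $0<\eta<1$ and $X\ge2$ we have
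$\sum_{0\le n\le X}m(n)^2\ll_\eta X^{1+\eta}$.
\end{lem}

\begin{proof}
The sum counts pairs of lattice points $(\rho p,q/\rho)$, $(\rho p',q'/\rho)$
of length $O(X^{1/2})$. For each of these pairs, the integers $u=p^2-p'^2$
and $v=q^2-q'^2$ satisfy $|\rho^2u+\rho^{-2}v|<1$. There are $O(X)$ such
$(u,v)$, and $O(1)$ of them have $uv=0$. A non-zero value of $u$ arises from
$O(X^{\eta/2})$ pairs $(p,p')$ by the divisor bound, and the value zero from
$O(X^{1/2})$ pairs. The same is true of $v$, and the bound follows.
\end{proof}

Take $\eta=\epsilon/4$. By Lemma \ref{lem:pairs} and Cauchy--Schwarz, every
set $A$ of integers in $[0,X]$ satisfies
\begin{equation}\label{eq:CS}
\sum_{n\in A}\big(1+m(n)\big)\ll\big(X^{1+\epsilon/4}\,\#A\big)^{1/2}.
\end{equation}
For $A=\{n\le X:m(n)>0\}$ the left-hand side is $\gg X$, so
$\#A\gg X^{1-\epsilon/4}$. Hence, for large $X$, there are
$\gg X^{1-\epsilon/4}$ distinct Laplace eigenvalues up to $X$, and the same
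lower bound holds for $\Lambda_0$. On the other hand, weak interlacing allows
only $O(1+m(n))$ elements of $\Lambda_0$ in $[n,n+1)$. Applying \eqref{eq:CS}
to $A=\cE\cap[1,X]$ and using \eqref{eq:E}, we find that
$\Lambda_0\setminus\Lambda_\infty$ has
$O(X^{1-3\epsilon/8}\log X)=o(X^{1-\epsilon/4})$ elements up to $X$. So
$\Lambda_\infty$ has density one, which proves Theorem \ref{thm:rect}. \qed

\end{document}
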